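# Duality and invariant games for complementary sequences beyond $b_1$-superadditivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larsson, Hegarty and Fraenkel proved that a $b_1$-superadditive complementary pair defines a game $G$ with $G^{\star\star}=G$, and hence is the solution of an invariant game. We prove this duality under a strictly weaker hypothesis. For Beatty pairs with $b_1\ge3$ whose slope is neither rational nor quadratic, we characterize duality exactly.

For the existence of an invariant game, no additivity is needed. If the gaps of $b$ lie in $[g,h]$ with $h<(g-1)^3$, only an explicit finite set of positions has to be tested, and this cubic threshold is asymptotically sharp. We also settle existence for Beatty pairs with $b_1=2$, the case excluded by Cassaigne, Duchêne and Rigo, and answer Problem 3 of Larsson, Hegarty and Fraenkel.

## 1. Introduction

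Let $(a_n)_{n\ge1}$ and $(b_n)_{n\ge1}$ be increasing sequences whose ranges $A$ and $B$ partition the positive integers, with $a_1=1$. Put $a_0=b_0=0$. We always assume that the *gaps* $b_{n+1}-b_n$ $(n\ge0)$ are at least 2. Write
$$s_n=(a_n,b_n),\qquad s_n'=(b_n,a_n),\qquad S=\{s_n,s_n':n\ge0\}.$$
Let $D$ be the set of nonzero vectors of $S-S$ with nonnegative coordinates. Vectors are compared coordinatewise.

An *invariant game* on $\mathbb N_0^2$ is given by a set of nonzero moves in $\mathbb N_0^2$. The players alternately subtract a move, staying in $\mathbb N_0^2$, and a player who cannot move loses. The moves of $H^\star$ are the nonzero $P$-positions of $H$.

Let $G$ be the game with moves $S\setminus\{0\}$. We say that *duality holds* if $\mathcal P(G^\star)=S$, equivalently $G^{\star\star}=G$. We call $S$ *realizable* if it is the set of $P$-positions of some invariant game. Duality implies realizability.

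The sequence $b$ is *superadditive* if $b_{m+n}\ge b_m+b_n$ for all $m,n$. It is *$t$-superadditive* if also $b_{m+n}<b_m+b_n+t$. We call $(a,b)$ a *Beatty pair* if
$$a_n=\lfloor n\alpha+\gamma\rfloor,\quad b_n=\lfloor n\beta+\delta\rfloor\quad(n\ge1),$$
where $\beta>2$, $1/\alpha+1/\beta=1$ and $\gamma=-\delta(\alpha-1)$. For irrational $\beta$, complementarity forces this value of $\gamma$ [5]. We also allow rational $\beta$. Note that $a_1=1$ gives $\delta\le1$.

### Previous results

* Larsson, Hegarty and Fraenkel [1, Theorem 1.2] proved duality when $b$ is $b_1$-superadditive, settling a conjecture of Duchêne and Rigo [6]. Their argument also covers some fast-growing sequences [1, Example 3]. They asked which pairs are realizable (Problem 1), and whether a realizable pair can fail duality (Problem 3).
* Larsson [2] showed that duality holds if and only if $D$ contains no $P$-position of $G$. Applying this requires information about the solution of $G$.
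* Cassaigne, Duchêne and Rigo [3] characterized realizability for irrational Beatty pairs with $b_1\ge3$, and showed that $b_1$-superadditivity is not necessary for it. They describe $b_1\ge 3$ as the only limitation of their result.
* Duchêne, Parreau and Rigo [4] proved that realizability is decidable for sets definable in a Pisot numeration system.

Call $z\in\mathbb N_0^2\setminus S$ an *obstruction* if $z-s\in D$ for every $s\in S$ with $s\le z$. As observed in [3, 4], $S$ is realizable if and only if it has no obstruction.

### New results on duality

Call $(m,n)$ *critical* if $m,n\ge1$ and $a_{m+n}-a_n=a_{m+1}$. Put
$$U_1=0,\qquad U_k=\max_{0<j<k}(b_j+b_{k-j})\quad(k\ge2),$$
$$I_m=\bigcup_{\substack{j,k\ge1,\ j+k=m+1\\ a_j+a_k=a_{m+1}}}[\,b_j+U_k,\ b_j+b_k).$$
Consider the following two conditions.

**(C)** For every critical $(m,n)$, all integers in $[b_m,\ b_{m+n}-b_n]$ lie in $I_m$.

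**(V)** For every critical $(m,n)$, there are $j,k\ge1$ with $a_j+a_k=a_{m+1}$ and $b_{m+n}-b_n<b_j+b_k$.

**Theorem A.** *Let $b$ be superadditive.*

1. *Condition (C) implies duality.*
2. *Duality implies (V), provided that*
$$b_{m+n}<b_{m+1}+b_n\qquad(m,n\ge1).\tag{I}$$
3. *Duality, (C) and (V) are equivalent, provided that (I) holds and*
$$b_i+b_j+b_k\le b_{i+j+k-1}+\min(3,b_1)\qquad(i,j,k\ge1).\tag{T}$$

For superadditive $b$, a critical pair has $a_{m+1}=a_m+1$ (Lemma 4). The term $k=1$ therefore gives $[b_m,b_m+b_1)\subseteq I_m$, and this term alone recovers Theorem 1.2 of [1].

**Theorem B.** *Let $(a,b)$ be a Beatty pair with $b_1\ge3$.*

1. *If $\delta\le0$, then $b$ is superadditive, and duality, (C) and (V) are equivalent.*
2. *If $\beta$ is neither rational nor quadratic, duality holds if and only if $\delta\le0$ and (V) holds. For such $\beta$ and $\delta\le 0$, it holds when $b_1\ge\lceil-\delta\rceil+2$ and fails when $b_1\le\lceil-\delta\rceil$.*
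3. *In each of the following cases duality holds, although $b$ is not $b_1$-superadditive:*
   * *(i) $\beta=2e-2+\eta$ is irrational and $\delta=2-e-\xi$, where $e\ge3$ is an integer and $0<\xi<\min(2\eta-1,1-\eta)$;*
   * *(ii) $\beta-\alpha\ge2$ is an integer and $0<\delta<1/\beta$.*

Family (i) shows that Theorem A is strictly stronger than the theorem of [1], even for Beatty pairs. Family (ii) is not even superadditive. It shows that quadratic slopes must be excluded in part 2.

### New results on realizability

**Theorem C.** *Suppose that all gaps of $b$ lie in $[g,h]$, where $2\le g\le h$ are integers.*

1. *If $b$ is superadditive and $b_k>2k$ for some $k$, every obstruction lies in $[0,3kh^2]^2$.*
2. *If $h<(g-1)^3$, every obstruction lies in $[0,2h^3]^2$. If in addition $b_n=gn$ for $n\le h^3$, then $S$ is realizable.*
3. *If $g\ge3$ and $h\ge g^3+2g$, there is no such bound: for every $L$, some non-realizable pair with gaps in $[g,h]$ has no obstruction in $[0,L]^2$.*

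In parts 1 and 2, realizability is thus determined by the points of $S$ and $D$ in an explicit square. Part 1 covers $t$-superadditive sequences for every $t$, apart from $b_n=2n$, which is realizable by [1]. Part 2 shows that realizability forces no asymptotic regularity. For example, after an initial run of gaps 3, the gaps may be chosen freely from $\{3,\dots,7\}$, so $b_n/n$ need not converge.

**Theorem D.** *Let $(a,b)$ be a Beatty pair with $b_1=2$, and let $r$ be the largest index with $b_r=2r$. Then $S$ is realizable if and only if either $(r+1)(\beta-2)\ge1$, or $r=1$ and neither $(1,3)$ nor $(4,4)$ lies in $D$.*

**Theorem E.** *Every Beatty pair with $3\le b_1\le\beta/2-1$ is realizable but fails duality.*

Theorem D completes the classification in [3]. Theorem E, which applies for instance to $b_n=8n-5$, answers Problem 3 of [1] affirmatively: if $H$ realizes $S$, then $\mathcal P(H^{\star\star})=\mathcal P(G^\star)\ne\mathcal P(H)$.

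We do not solve Problem 1 of [1] for arbitrary sequences. Nor do we classify duality for Beatty pairs with $b_1=2$, or with $\delta>0$ and rational or quadratic slope.

## 2. Preliminaries

The terms $P$-position, $N$-position and option refer to $G$ unless stated otherwise. We include the short proofs of the two known criteria.

**Lemma 1** ([2, 3, 4]). *Duality holds if and only if $D$ contains no $P$-position. The set $S$ is realizable if and only if there is no obstruction.*

*Proof.* Every $z\notin S$ has the form $s+p$, with $s\in S$ and $p$ a nonzero $P$-position. So in $G^\star$ one can move from $z$ into $S$. Hence $\mathcal P(G^\star)=S$ exactly when no move of $G^\star$ joins two points of $S$.

A game realizing $S$ has no move in $D$, so an obstruction would have no move into $S$. If there is no obstruction, the game whose moves are all nonzero vectors outside $D$ realizes $S$. ∎

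The gaps of $a$ are 1 or 2. Hence $c_n=b_n-a_n$ is nondecreasing, and $c_n\ge1$ for $n\ge1$. The *level* of $(x,y)$ is $y-x$.

The set $D$ is symmetric and does not meet the axes. Let $D^+$ consist of its vectors of nonnegative level. Each of them has at least one of two forms:

* *straight*, with $k\ge1$ steps: $s_{n+k}-s_n$, where $n\ge0$;
* *crossed*: $s_i-s_q'$, where $i,q\ge1$. Its level is $c_i+c_q$.

In particular, if all gaps of $b$ are at least $g$, then
$$(1,y)\in D\ \Longrightarrow\ y\ge g.\tag{1}$$

Call a position *low* if it equals $(a_p,a_i)$ with $p,i\ge1$, $a_i<b_p$ and $a_p<b_i$. For $1\le x\le y$, the position $(x,y)$ is low exactly when $x=a_p$, $y\in A$ and $y<b_p$.

**Lemma 2.** *Every obstruction is low and lies in $D$. A position with positive coordinates is a $P$-position if and only if it is low and none of its low options is a $P$-position.*

*Proof.* Let $z=(x,y)$, with $1\le x\le y$, be not low. If $x=b_j$, subtract $s'_j$. If $x=a_p$ and $y\ge b_p$, subtract $s_p$. Otherwise $x=a_p$ and $y=b_i$ with $i<p$, and we subtract $s_i$. In each case we reach an axis.

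Points on the axes are terminal and are not in $D$. So $z$ is an $N$-position and is not an obstruction. Obstructions lie in $D$, by taking $s=0$, and so have positive coordinates. Finally, a low position has no option on an axis. ∎

**Lemma 3.** *Let $z=(a_p,y)$ with $p\ge1$ and $y<b_p$.*

*(a) If $z-s_j'=s_i-s_q'$ with $i,j,q\ge0$, then $q<j$, $i<p$ and*
$$y-a_p=c_i+c_q-c_j\le c_{p-1}.$$
*In particular, neither $z$ nor $z-s_1'$ is crossed.*

*(b) If $y>b_{p-1}$, no option $z-s_j'$ with $j\ge1$ is low.*

*Proof.* (a) The equality follows by comparing levels. If $q\ge j$, then $a_i=a_p+b_q-b_j\ge a_p$. This gives $y-a_p\ge c_p$, which is false. So $q<j$, whence $i<p$, and the inequality follows.

(b) Suppose the option has first coordinate $a_i$, so that $i\le p-1$. Its level is
$$y-a_p+c_j\ge(b_{p-1}+1)-(a_{p-1}+2)+1=c_{p-1}\ge c_i.$$
So its second coordinate is at least $b_i$. ∎

**Lemma 4.** *Let $b$ be superadditive.*

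*(a) $a_{m+n}\le a_m+a_n+1$. In particular, $a_{m+1}=a_m+1$ if $(m,n)$ is critical.*

*(b) Every low $z=(x,y)\in D^+$ equals $s_{m+n}-s_n$ for some critical $(m,n)$.*

*(c) If this $z$ is an obstruction, then $(1,y-b_m)\in D$ and $y\ge b_m+2$. Moreover, no $z-s_j'$ has the form $s_i-s_q'$ with $i,q\ge0$.*

*Proof.* (a) This is in [1, Proposition 2.1]. For $m,n\ge1$, write $a_m=m+u$ and $a_n=n+v$. Then $a_m<b_{u+1}$ and $a_n<b_{v+1}$, so $b_{u+v+2}\ge a_m+a_n+2$. Thus $[1,a_m+a_n+1]$ contains at least $m+n$ elements of $A$.

(b) By Lemma 3(a), $z=s_{m+n}-s_n$ is straight, and $n\ge1$ because $y\in A$. Since $z$ is low and $y\ge b_m$, we have $x\ge a_{m+1}$. Part (a) gives $x\le a_m+1$.

(c) We have $z-s_m=(1,y-b_m)\in D$, so $y\ge b_m+2$ by (1). Hence $y-x>c_m$, and Lemma 3(a) applies with $p=m+1$. ∎

## 3. Proof of Theorem A

**Part 1.** The proof in [1] moves from each difference to a terminal position. We replace the terminal positions by a larger family of $P$-positions.

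Call $(a_k,y)$ a *top cell of index $k$* if $U_k\le y<b_k$. By the definition of $I_m$,
$$y\in I_m\ \Longrightarrow\ (a_{m+1},y)\text{ has a move to a top cell of index at most }m.\tag{2}$$

We prove by induction on $k$ that top cells are $P$-positions. Those of index 1 are terminal.

Let $z=(a_k,y)$ be a top cell with $k\ge2$. Then $b_{k-1}+b_1\le y<b_k$, so $z$ is low. By Lemma 3(b), any low option has the form $z-s_j$ with $1\le j<k$.

Put $m=k-j$. Since $y\ge U_k$,
$$b_m\le y-b_j<b_{m+j}-b_j.$$
As the option is low, its first coordinate $a_{m+j}-a_j$ is at least $a_{m+1}$. By Lemma 4(a) it equals $a_{m+1}$, so $(m,j)$ is critical. Condition (C) gives $y-b_j\in I_m$. By (2) and the induction hypothesis, the option is an $N$-position. So $z$ is a $P$-position, by Lemma 2.

Now Lemma 4(b), (C) and (2) show that every low vector in $D^+$ is an $N$-position. Duality follows from Lemmas 1 and 2 and symmetry.

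**Part 2.** Suppose (V) fails at $(m,n)$, and put $z=s_{m+n}-s_n=(a_{m+1},y)$. The choice $(j,k)=(m,1)$ shows that $y\ge b_m+b_1$, and (I) gives $y<b_{m+1}$. So $z$ is low, and no option $z-s_j'$ is low.

A low option $z-s_j=(a_k,y-b_j)$ would give $a_j+a_k=a_{m+1}$ and $y<b_j+b_k$, contrary to assumption. Hence $z\in D$ is a $P$-position, and duality fails.

**Part 3.** It remains to deduce (C) from (V). Let $(m,n)$ be critical, and take $j,k$ from (V). Since $b_m<b_j+b_k\le b_{j+k}$, we have $j+k\ge m+1$.

Write $a_n=n+u$, $a_j=j+v$ and $a_k=k+w$. We have $a_{m+n}=a_n+a_j+a_k$. If $j+k\ge m+2$, then the number $a_{m+n}-(m+n)$ of elements of $B$ below $a_{m+n}$ is at least $u+v+w+2$. This gives
$$b_{u+v+w+2}<a_n+a_j+a_k\le b_{u+1}+b_{v+1}+b_{w+1}-3,$$
contrary to (T). So $j+k=m+1$.

By (T) again, $b_j+U_k\le b_m+b_1$. The two intervals $[b_m,b_m+b_1)$ and $[b_j+U_k,b_j+b_k)$ lie in $I_m$ and together cover $[b_m,b_{m+n}-b_n]$. ∎

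## 4. Beatty pairs: proofs of Theorems B and E

A *$k$-step difference* of $a$ is a number $a_{n+k}-a_n$ with $n\ge1$ and $k\ge0$. It differs from $k\alpha$ by less than 1. The same holds for $b$ and $k\beta$. Consequently:

**(B)** If a $k$-step difference exceeds a $k'$-step difference of the same sequence by at least 2, then $k>k'$.

If $\beta$ is neither rational nor quadratic, then $1,\alpha,\beta$ are linearly independent over $\mathbb Q$. As in [3], we use Kronecker's theorem that the points $(n\alpha,n\beta)$ are then dense modulo 1. For such $\beta$ it gives:

**(K)** If $m\ge1$ and the integers $x,y$ satisfy $|x-m\alpha|<1$ and $|y-m\beta|<1$, then $(x,y)=s_{m+n}-s_n$ for some $n\ge1$.

Write $E(m,n)=b_{m+n}-b_m-b_n$ for $m,n\ge1$.

**Lemma 5.** *Let $(a,b)$ be a Beatty pair with $\delta>0$. Every low $z\in D^+$ has the form $s_{m+n}-s_n$ with $m,n\ge1$, and equals $(a_m,b_m-1)$ or $(a_{m+1},b_m\pm1)$.*

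*Proof.* By Lemma 3(a), $z=(x,y)$ is straight, and $n\ge1$ because $y\in A$. Both $y$ and $b_m$ lie in $\{\lfloor m\beta\rfloor,\lfloor m\beta\rfloor+1\}$, so $y=b_m\pm1$. Also $x\le\lfloor m\alpha\rfloor+1\le a_{m+1}$, since $a_{m+1}-1$ is an $m$-step difference. As $z$ is low, only the stated cases remain. ∎

### Proof of Theorem B, part 1

For $\delta\le0$ and $m,n\ge1$,
$$b_m\le\lfloor m\beta\rfloor\le b_{m+n}-b_n\le b_{m+1}-b_1+1.\tag{3}$$
So $b$ is superadditive and (I) holds. If $b$ is $b_1$-superadditive, then (C), duality and (V) all hold.

Otherwise there are $m,n$ with
$$\beta+\delta-1<b_1\le E(m,n)<2-\delta.$$
Thus $\beta+2\delta<3$, and
$$b_i+b_j+b_k-b_{i+j+k-1}<\beta+2\delta+1<4.$$
This is (T), so Theorem A(3) applies. ∎

### Proof of Theorem B, part 2

First let $\delta\le0$, and put $d=\lceil-\delta\rceil$. Since $E(m,n)\le d+1$, the sequence $b$ is $b_1$-superadditive when $b_1\ge d+2$.

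Suppose $b_1\le d$. Choose $m$ with both fractional parts $\{m\alpha\}$ and $\{m\beta\}$ so small that $a_{m+1}=\lceil m\alpha\rceil$ and $b_m=\lfloor m\beta\rfloor-d$. By (K), some critical $(m,n)$ has
$$b_{m+n}-b_n=\lceil m\beta\rceil\ge b_m+b_1+1.$$
By (B), $b_j+b_k\le b_m+b_1+1$ whenever $j,k\ge1$ and $j+k=m+1$. So (C) fails, and hence so does duality.

Now let $\delta>0$. We must show that duality fails. Put $q=\lfloor\beta\rfloor$ and $\eta=\beta-q$. If $b_1=q+1$, a gap equal to $q$ gives a terminal position $(1,q)$ or $(2,q)$ in $D$. We may therefore assume $b_1=q\ge3$, so that $\eta+\delta<1$.

**Case $\delta>\eta$.** Let $m$ be least with $b_m\ne qm$. Then $m\ge2$, $b_m=qm+1$ and $m\eta<(m-1)\eta+\delta<1$. Choose $x\in A\cap\{\lfloor m\alpha\rfloor,\lceil m\alpha\rceil\}$, so that $a_m\le x\le a_{m+1}$. Then $z=(x,qm)$ lies in $D^+$ by (K), and is low.

An option $z-s_j$ has second coordinate $q(m-j)\in B$, so it is not low. If an option $z-s_j'$ has first coordinate $a_i$, then $i<m$ because $b_j\ge3$. Its level is at least
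$$(b_{m-1}+q)-(a_{m-1}+4)+(q-1)\ge c_{m-1}\ge c_i,$$
so it is not low either. Thus $z\in D$ is a $P$-position.

**Case $\delta\le\eta$.** Here $\delta<1/2$. Put $\kappa=-\gamma$ and $\mu=\alpha-1-\kappa$, so that $0<\kappa<\mu<1$. Write $z[k]=z-k(\alpha,\beta)$. For an integer point $z$ and $k\ge1$,
$$z=s_k\iff z[k]\in W:=(-1-\kappa,-\kappa]\times(\delta-1,\delta].$$

Assume that duality holds. Let $\Lambda$ be the set of $\tau\in[-1,1]$ such that $p_\nu[k_\nu]\to(\tau,-1)$ for some $P$-positions $p_\nu$ and integers $k_\nu\to\infty$. The set $\Lambda$ is closed. We establish three properties and show that they are incompatible.

*(a) $\Lambda$ does not meet $(-\kappa,\mu)$.* If $x-k\alpha\in(-\kappa,\mu)$, then $a_k<x<a_{k+1}$, so $x\in B$. Now use Lemma 2.

*(b) No $\tau,\tau'\in\Lambda$ satisfy $\kappa<\tau'-\tau<1+\kappa$.* Otherwise $(\tau-\tau',0)$ is an interior point of $W$. Choose $P$-positions $p,p'$ and integers $k>k'$ with $p[k]$ close to $(\tau,-1)$ and $p'[k']$ close to $(\tau',-1)$. Then $p-p'=s_{k-k'}$ is a move between two $P$-positions, which is impossible.

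*(c) $\Lambda$ meets $[\sigma,\sigma+1]$ for every $\sigma\in(\kappa-1,0)$.* By Kronecker's theorem, choose a sequence of positions $z$ and indices $m\to\infty$ with
$$z[m]=(u,v)\to(\sigma-\kappa,\ \delta-1),\qquad v<\delta-1.$$
Eventually $z=(a_m,b_m-1)$, and $z\in D$ by (K). So $z$ is a low $N$-position. By Lemmas 2 and 3(b), some $p=z-s_j$ with $1\le j<m$ is a $P$-position. For $k=m-j$,
$$p[k]\in[u+\kappa,\ u+\kappa+1)\times[v-\delta,\ v-\delta+1).$$
Eventually the first coordinate lies in $(-1,1)$, and the second is negative. Duality gives $p\notin D$, so by (K) the second coordinate is at most $-1$. It therefore tends to $-1$. Since $\beta$ is irrational and $k\ge1$, this forces $k\to\infty$. A convergent subsequence proves (c).

Apply (c) with $\sigma$ close to each end of its range. Together with (a), this shows that $\Lambda$ has a largest point $\tau\le-\kappa$ and a smallest point $\tau'\ge\mu$, and no point between them. Since $\tau'-\tau>\kappa$, property (b) gives $\tau'-\tau\ge1+\kappa$.

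As $\tau<0$ and $\tau'>\kappa$, we can choose $\sigma\in(\tau,\tau'-1)\cap(\kappa-1,0)$. Then $[\sigma,\sigma+1]$ misses $\Lambda$, contrary to (c). ∎

### Proof of Theorem B, part 3

**(i)** Here $b_1=e$, $b_2=3e-1$ and $a_2=2$. We verify (V). Let $(m,n)$ be critical. If $m=1$, then $b_{n+1}-b_n\le2e-1<2b_1$.

Let $m\ge2$. Since $\gamma\ge\alpha-1$,
$$a_{m+1}-a_{m-1}<(m\alpha+1)-\big((m-1)\alpha+\gamma-1\big)\le3.$$
So $a_{m+1}=a_{m-1}+a_2$. Furthermore,
$$b_{m-1}+b_2>m\beta+2-\eta-\xi>m\beta+1>b_{m+n}-b_n.$$
Thus (V) holds, and duality follows from part 1.

If $\{m\beta\}<\xi$ and $b_{m+n}-b_n=\lceil m\beta\rceil$, then $E(m,n)=e=b_1$. Such $m,n$ exist because $\beta$ is irrational. So $b$ is not $b_1$-superadditive.

**(ii)** Let $z=(x,y)=s_{m+n}-s_n$ be low, as in Lemma 5. If $y=b_m+1$, then $z-s_m$ is $(1,1)$ or $(2,1)$, and both are terminal.

Suppose $y=b_m-1$. Put $f=\{m\beta\}=\{m\alpha\}$ and $v=\{n\beta+\delta\}$. Then $f\ge1-\delta$ and $v<1-f\le\delta$. Since $n\alpha+\gamma\equiv v-\delta\alpha\pmod1$ and $v<\delta\alpha<1$,
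$$\{n\alpha+\gamma\}+f=v+1-\delta\alpha+f\ge2-\delta(1+\alpha)>1.$$
So $x=\lceil m\alpha\rceil$, and $0<x-m\alpha\le\delta<\alpha-1+\gamma$. This gives $a_m<x<a_{m+1}$, contrary to $x\in A$.

Hence $D$ contains no $P$-position, and duality holds. Finally, $\beta$ is irrational, so some $m$ has $b_m=\lfloor m\beta\rfloor+1$, while some $m$-step difference equals $\lfloor m\beta\rfloor$. So $b$ is not superadditive. ∎

### Proof of Theorem E

We have $\delta<0$ and $\lfloor\beta\rfloor\ge2b_1+2$. Write
$$E(m,n)=(b_{m+n}-b_{n+1})-(b_m-b_1)+(b_{n+1}-b_n)-b_1.$$
By (B), this is at least $\lfloor\beta\rfloor-1-b_1$. Together with (3), this gives
$$b_1<E(m,n)<\lfloor\beta\rfloor.$$

A straight vector $(1,y)$ has $y=b_1$ or $y\ge\lfloor\beta\rfloor$. A crossed one has $y\ge1+c_2+c_1>\lfloor\beta\rfloor$. So $(1,E(m,n))\notin D$ for all $m,n\ge1$. By Lemma 4(c) there is no obstruction.

Now choose $n\ge1$ with $a_{n+1}-a_n=2=a_2$. Then $(1,n)$ is critical and $b_{n+1}-b_n\ge2b_1$. So (V) fails, and duality fails by Theorem B(1). ∎

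## 5. Proof of Theorem C

**Lemma 6.** *Suppose all gaps of $b$ are at least $g$.*

*(a) Every $(X,Y)\in D^+$ satisfies $Y-1\ge(g-1)(X-1)$.*

*(b) If $b_n=gn$ for $n\le L$, then both coordinates of every obstruction exceed $L$.*

*Proof.* (a) For $(X,Y)=s_{n+k}-s_n$ we have $X=k+\rho$, where $\rho$ counts the elements of $B$ between $a_n$ and $a_{n+k}$. The gap condition gives
$$(\rho-1)g\le X-2.\tag{4}$$
So $Y\ge gk=gX-g\rho\ge(g-1)X-g+2$, as claimed. This covers each $s_i$ with $i\ge1$. Subtracting $s_q'$ increases $Y-(g-1)X$, so the inequality also holds for crossed vectors.

(b) Suppose $z=(a_p,y)$ is an obstruction with $a_p\le\min(y,L)$. By Lemmas 2 and 3(a) it is straight, say with $k$ steps, and $gk\le y<b_p=gp$. So $k<p$. By (4),
$$a_p\le k+1+\Big\lfloor\frac{k-1}{g-1}\Big\rfloor=a_k+1.$$
Thus $p=k+1$, and $z-s_k=(1,y-gk)$ lies in $D$ with $y-gk<g$. This contradicts (1). ∎

For parts 1 and 2, let $z=(x,y)$ be an obstruction with $x\le y$, and let $J\ge0$ be largest with $b_J<x$. For $0\le j\le J$, the vector $z-s_j'$ lies in $D^+$ and has level at least $y-x$. Its first coordinate is less than $h(J+1-j)$. A straight vector with first coordinate $X$ has level less than $hX$. Hence
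$$z-s_j'\text{ is straight}\ \Longrightarrow\ y-x<h^2(J+1-j).\tag{5}$$

**Part 1.** By Lemma 4, $x=a_m+1$ and $y-x>c_m$ for some $m\ge1$, and $z-s_J'$ is straight. So $c_m<y-x<h^2$ by (5).

We also have $a_m\le2m-1$ and, by superadditivity, $b_m\ge2m+\lfloor m/k\rfloor$. Hence $m<kh^2$, so $x<2kh^2$ and $y<3kh^2$. ∎

**Part 2.** The hypothesis forces $g\ge3$.

*Claim. At most one of the vectors $z-s_i$ with $s_i\le z$ has negative level. If $f=(f_1,f_2)$ is such a vector, then $1\le f_2<g$.*

Take the least such $i$, which is positive, and put $f=z-s_i\in D$. Lemma 6(a), applied to $(f_2,f_1)$ and to $z-s_{i-1}$, gives
$$f_1-1\ge(g-1)(f_2-1),\qquad f_2+h-1\ge(g-1)f_1.$$
Therefore
$$h\ge(g-1)+\big((g-1)^2-1\big)(f_2-1).$$
If $f_2\ge g$, the right side is at least $(g-1)^3$, which is excluded. So $f_2<g$. Then $s_{i+1}\not\le z$, and the claim follows.

Suppose now that $y-x\ge h^3$. Since $z=z-s_0'$ is straight, (5) gives $J\ge h$. By (5) again, $z-s_j'$ is crossed for each of the $h$ indices $J-h<j\le J$. For each of them, Lemma 3(a) gives $i$ and $q$ with
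$$z-s_i=s_j'-s_q',\qquad1\le q<j.$$
The right side has positive coordinates and negative level, so it is the vector $f$ of the claim. Hence
$$a_j-f_2\in A\qquad(J-h<j\le J).\tag{6}$$

The interval $[a_{J-h+1}-f_2,\ a_J-f_2]$ consists of at least $h$ positive integers, so it contains some $b_k$. Since $0<f_2<g$, the number $b_k+f_2$ lies in $A$. It therefore equals one of the $a_j$ in (6), a contradiction.

So $y-x<h^3$. Lemma 6(a) gives $x-1\le y-x$, whence $x\le h^3$ and $y<2h^3$. The last assertion of part 2 follows from Lemma 6(b). ∎

**Part 3.** Call an integer vector $(X,Y)$ *free* if $X\ge1$ and
$$(g-1)(X+1)\le Y\le hX/2.$$

*Any finite list of gaps in $[g,h]$ can be extended so that a given free vector lies in $D$.* To see this, append gaps equal to $g$ up to a large index $M$. Since $g\ge3$, some $u\in\{b_M-X-1,\ b_M-X-2,\ b_M-X-3\}$ has both $u$ and $u+X$ in $A$. Write $u=a_n$ and $u+X=a_{n+k}$. Then
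$$X/2\le k\le X-\lfloor X/g\rfloor,$$
so $gk\le Y\le hk$. Also $n\ge gM-X-3-M\ge M$ for large $M$. The $k$ gaps between $b_n$ and $b_{n+k}$ have therefore not yet been chosen, and we choose them to have sum $Y$.

Now take $i$ large and prescribe
$$b_n-b_{n-1}=\begin{cases}g,&1\le n\le L,\\ g+1,&L<n<i,\\ h,&n=i,\ i+1.\end{cases}$$
Put $v=(g(g+1),\ g+1)$ and $z=s_i+v$. As $i\to\infty$, we have $z/i\to((g+1)/g,\ g+1)$. For large $i$, the points of $S$ below $z$ are therefore among the $s_k$ with $k\le i$ and the $s_j'$ with $j<i$, whatever the later gaps are.

We check that each corresponding difference is in $S-S$ or is free. Put $j_0=gL+g+1$.

* For $j_0\le j<i$, the run of gaps $g+1$ gives $s_j'-s_{j-g}'=v$. So $z-s_j'=s_i-s_{j-g}'\in S-S$. Also $z-s_i=v\in S-S$.
* For $j<j_0$, the coordinates of $z-s_j'$ tend to infinity with ratio tending to $g$. So these finitely many vectors are free for large $i$.
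* For $0\le k<i$, write $z-s_k=(X,Y)$ and $s_{i-1}-s_k=(X',Y')$. Then $Y'-(g-1)X'\ge2-g$, by Lemma 6(a) or trivially if $k=i-1$. Since $X\le X'+2+g(g+1)$ and $Y=Y'+h+g+1$,
$$Y-(g-1)(X+1)\ge h-g^3-2g+6>0.$$
Also $Y=(g+1)(i-k)+h\le hX/2$, because $X\ge i-k+2$. So $z-s_k$ is free.

The point $z$ is not in $S$, since it has positive level and its second coordinate lies strictly between $b_i$ and $b_{i+1}$. Extend the list of gaps so that all these finitely many free vectors lie in $D$, and then continue with arbitrary gaps in $[g,h]$. Then $z$ is an obstruction. By Lemma 6(b), no obstruction lies in $[0,L]^2$. ∎

## 6. Proof of Theorem D

Put $\eta=\beta-2$, so that $2-\alpha=\eta/(1+\eta)$.

### The case $\delta\le0$

Here $2r+3\le b_{r+1}\le(r+1)\beta$, so $(r+1)\eta\ge1$. We must prove that $S$ is realizable.

The sequence $b$ is superadditive by (3). Let $z=(x,y)$ be an obstruction with $x\le y$. By Lemma 4, $z=s_{m+n}-s_n$ with $(m,n)$ critical, $x=a_{m+1}\ge3$ and $y\ge b_m+2$. Moreover,
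$$z-s_1'=(x-2,y-1)=s_{n'+k}-s_{n'}$$
for some $n',k\ge1$. By (B), $k<m$, so $y-1<(m-1)\beta+1$. But
$$y-1\ge b_m+1>m\beta+\delta\ge(m-1)\beta+2,$$
a contradiction.

### The case $\delta>0$

Now $\beta<3$, the gaps of $b$ are 2 or 3, and $r\eta<1$. We have
$$s_j=(2j-1,2j)\quad(1\le j\le r),\qquad s_{r+1}=(2r+1,2r+3),\qquad a_{r+2}=2r+2.$$
Put $z_1=(2r+1,2r+2)$ and $z_2=(2r+2,2r+2)$.

**Lemma 7.** *If $z=(x,y)$ is an obstruction with $x\le y$, then either $z_2\in D$ or $z=z_1$. In both cases $(r+1)\eta<1$.*

*Proof.* Take $m$ as in Lemma 5.

*Suppose $x=a_{m+1}$.* If $y>x$, then $u=z-s_1=(x-1,y-2)$ lies in $D^+$. We exclude each possible form of $u$.

* Suppose $u=s_{n+k}-s_n$ with $n\ge1$. Comparing $x-1$ with $a_{m+1}-a_2=x-3$, (B) gives $k\ge m$. Comparing $y$ with $y-2$, it gives $k<m$.
* If $u=s_k$, then $k=m$ and $y=b_m+2$, contrary to Lemma 5.
* If $u=s_i-s_q'$ is crossed, then $i>m+1$. So $y-x-1=c_i+c_q>c_{m+1}$, contrary to $y<b_{m+1}$.

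Hence $x=y$. All $m$ steps of $z$ then equal $(2,2)$, so $z=(2m,2m)$. As $2m\in A$, we have $m\ge r+1$. Taking $r+1$ of these steps shows that $z_2\in D$.

*Suppose $z=(a_m,b_m-1)$.* Since $y\ge2m$, we have $m\ge r+1$. If $m=r+1$, then $z=z_1$. We exclude larger $m$.

Let $m=r+2$. Then $2r+2>(r+2)\alpha-1$, which gives $(r+1)\eta>1$. So $y\ge2r+5$ and $b_{r+2}-b_r=6$. This forces $\eta>1/2$, hence $r=1$ and $z=(4,7)$.

The vector $z-s_1'=(2,6)$ is not crossed, by Lemma 3(a). If it were straight, it would consist of two consecutive steps $(1,3)$. Then $A$ would contain three consecutive integers, which is impossible. So $z$ is not an obstruction.

Let $m\ge r+3$. Then $u=z-s_{r+1}'=(x-2r-3,\ y-2r-1)$ lies in $D^+$.

* Suppose $u=s_i-s_q'$ with $q\ge0$. Lemma 3(a) gives $q\le r$, $i<m$ and $c_m-1=c_i+c_q-2$. So $c_i=c_m$, and all steps from $s_i$ to $s_m$ equal $(2,2)$. But $a_m-a_i=b_{r+1}-b_q$ is odd, a contradiction.
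* Otherwise $u=s_{n+k}-s_n$ with $n\ge1$. Its first coordinate is $(a_m-a_{r+1})-2$, so $k<m-r-1$ by (B). Its second coordinate is at least $(b_m-b_{r+2})+3$, so $k>m-r-2$. This is again a contradiction.

In both surviving cases, $2r+2$ is an $(r+1)$-step difference of $b$. Hence $(r+1)\beta<2r+3$. ∎

If $S$ is not realizable, Lemma 7 gives $(r+1)\eta<1$. When $r=1$, it also gives $z_2=(4,4)\in D$ or $z_1-s_1'=(1,3)\in D$. This proves one direction of the theorem.

Conversely, assume $(r+1)\eta<1$. If $r=1$, assume also that $(1,3)$ or $(4,4)$ lies in $D$. We exhibit an obstruction. Neither $z_1$ nor $z_2$ is in $S$, and the nonzero points of $S$ below either of them are $s_j$ and $s_j'$ for $1\le j\le r$.

If $z_2\in D$, then it is an obstruction. Indeed, $z_2-s_j'=s_{r+1}-s_j$, and $z_2-s_j$ is the mirror image of this vector.

Suppose $z_2\notin D$. The $(r+1)$-step differences of $b$ are $2r+2$ or $2r+3$, and the first value occurs because their average is less than $2r+3$. The corresponding difference of $a$ exceeds $(r+1)\alpha-1>2r$. So $z_1\in D$. It remains to show that the vectors
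$$z_1-s_j=(2k,2k),\qquad z_1-s_j'=(2k-1,2k+1)$$
lie in $D$, where $k=r+1-j$ ranges over $1,\dots,r$.

Each gap 3 of $b$ is followed by $r$ gaps 2. These disjoint blocks of $r$ indices occur with frequency $\eta$, whereas the gaps 1 of $a$ have frequency $2-\alpha<\eta$. So some block consists entirely of steps $(2,2)$, and $(2k,2k)\in D$ for all $1\le k\le r$.

For $k<r$, we have $(2k-1,2k+1)=s_{k+1}-s_1'$. For $k=r\ge2$, this vector is $s_{r+2}-s_2$, since $b_{r+2}=2r+5$. For $k=r=1$, it is $(1,3)$, which lies in $D$ by assumption. Hence $z_1$ is an obstruction. ∎

## References

1. U. Larsson, P. Hegarty, A. S. Fraenkel, *Invariant and dual subtraction games resolving the Duchêne–Rigo conjecture*, Theoret. Comput. Sci. 412 (2011); arXiv:1005.4162. Numbering follows the May 2010 arXiv version.
2. U. Larsson, *The ⋆-operator and invariant subtraction games*, Theoret. Comput. Sci. 422 (2012).
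3. J. Cassaigne, E. Duchêne, M. Rigo, *Nonhomogeneous Beatty sequences leading to invariant games*, SIAM J. Discrete Math. 30 (2016); preprint *Invariant games and non-homogeneous Beatty sequences*, arXiv:1312.2233.
4. E. Duchêne, A. Parreau, M. Rigo, *Deciding game invariance*, Inform. and Comput. 253 (2017); arXiv:1408.5274.
5. A. S. Fraenkel, *The bracket function and complementary sets of integers*, Canad. J. Math. 21 (1969).
6. E. Duchêne, M. Rigo, *Invariant games*, Theoret. Comput. Sci. 411 (2010).
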